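\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bg}{\bar\gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\js}[1]{\langle s\rangle_{#1}}

\begin{document}

\title[Vanishing viscosity limit with constant viscosities and vacuum]{Vanishing viscosity limit of the 3-D compressible Navier-Stokes equations with constant viscosities, vacuum and Navier-slip boundary conditions}
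\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit of the three-dimensional isentropic Navier-Stokes equations with constant viscosities when the initial density has vacuum. The domain is the whole space, or an exterior or bounded domain with a Navier-slip boundary. The density may decay algebraically, exponentially or like a Gaussian, and it may have compact support. In the last two cases the initial velocity is required to decay or to vanish at the vacuum. We prove that, for small viscosity, a strong solution exists on any compact time interval on which the Euler solution is smooth, satisfies Lipschitz bounds independent of the viscosity, and converges to the Euler solution. Earlier uniform results with vacuum require viscosities that degenerate with the density. The proof combines a singular density weight, truncated at a level set by the viscosity, with conormal estimates at the boundary.
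\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

A viscous isentropic gas with density $\rho\ge0$ and velocity $u$ obeys
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P+\ep Lu=0,
\end{cases}
\end{equation}
where $0<\ep\le1$ and
\[
P=\rho^\gamma/\gamma,\qquad Lu=-\alpha\Delta u-(\alpha+\beta)\nabla\dv u .
\]
The constants satisfy $\gamma>1$, $\alpha>0$ and $2\alpha+3\beta\ge0$. Put $\bg=(\gamma-1)/2$ and let $c=\rho^{\bg}$ be the sound speed. For $\ep=0$ one obtains the Euler equations, which we write in the form of Makino-Ukai-Kawashima \cite{MUK}:
\begin{equation}\label{E}
\begin{cases}
c^E_t+u^E\cdot\nabla c^E+\bg\, c^E\dv u^E=0,\\
u^E_t+u^E\cdot\nabla u^E+\bg^{-1}c^E\nabla c^E=0.
\end{cases}
\end{equation}
A gas of finite mass in an unbounded domain has $\inf\rho=0$. Our question is whether, in the presence of vacuum, strong solutions of \eqref{NS} live for a time independent of $\ep$ and converge to solutions of \eqref{E}.

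\medskip
\noindent{\bf Problem Setting}:

Let $\Omega$ be $\R^3$ or a domain of $\R^3$ with smooth compact boundary, exterior or bounded. We impose the following conditions.
\begin{itemize}
\item Initial conditions, independent of $\ep$:
\begin{equation}\label{IC}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad \rho_0\ge0,\quad \rho_0\not\equiv0 .
\end{equation}
\item Navier-slip boundary conditions:
\begin{equation}\label{BC}
u\cdot n=0,\qquad \curl u\times n=-K(x)u\qquad\text{on }\partial\Omega .
\end{equation}
\end{itemize}
Here $n$ is the outer unit normal and $K$ is a smooth symmetric matrix with $Kn=0$. No sign is imposed on $K$. At infinity we ask that $u\in L^6$. For \eqref{E} the boundary condition is $u^E\cdot n=0$.

We write $H^\infty=\bigcap_kH^k(\Omega)$, $\int f=\int_\Omega f\,dx$, $\dot f=D_tf=f_t+u\cdot\nabla f$ and $\omega=\curl u$.

\medskip
\noindent{\bf Background}:

When the density is bounded below, the limit $\ep\to0$ for smooth solutions in $\R^3$ is classical \cite{KM}. For Navier-slip boundaries, Masmoudi-Rousset \cite{MR} obtained uniform conormal estimates in the incompressible case. Paddick \cite{Pa} and Wang-Xin-Yong \cite{WXY} extended them to compressible flows, and Wang-Williams \cite{WW} justified boundary layer expansions. Sueur \cite{Su} proved convergence of weak solutions in the energy norm. In these works the Euler density is bounded away from zero.

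With vacuum and fixed $\ep$, local strong solutions of \eqref{NS} were constructed by Cho-Choe-Kim \cite{CCK}. Global ones of small energy were obtained by Huang-Li-Xin \cite{HLX} and, in exterior domains, by Cai-Li-L\"u \cite{CLL}. These proofs recover derivatives of $u$ from the ellipticity of $\ep L$, and their bounds degenerate as $\ep\to0$. The one-dimensional limits of Chen-Perepelitsa \cite{CP} and Huang-Li-Wang \cite{HLW} allow vacuum in the Euler flow, but the viscous solutions start from positive densities.

Uniform estimates with vacuum are known when the viscosities are proportional to $\rho^\delta$ with $\delta>0$. For the Cauchy problem they are due to Geng-Li-Zhu \cite{GLZ} for $\delta>1$, to Ding-Zhu \cite{DZ} for $\delta=1$, and to Chen-Chen-Zhu \cite{CCZ} for $0<\delta<1$. The last of these is the closest to our result. It gives a short uniform life span for densities that are positive and decay slowly. Recently Hu-Xin-Yuan \cite{HXY} treated spherically symmetric expanding flows with a free boundary, again with degenerate viscosities. For fixed viscosity, $0<\delta<1$ and far-field vacuum, local well-posedness was proved by Xin-Zhu \cite{XZ} in $\R^3$, and by Liu-Zhong \cite{LZ} and Li-L\"u-Yuan \cite{LLY} in exterior domains with Navier-slip conditions.

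To our knowledge, no uniform life span was known for the classical case $\delta=0$ with finite mass, even in $\R^3$. We also know of no uniform estimates, for any $\delta$, that allow both vacuum and a Navier-slip boundary.

\medskip
\noindent{\bf Key Difficulties and Strategies}:

We start from two ideas of Liu-Zhong \cite{LZ}. The first is to measure the velocity with negative powers of the density and then to read the momentum equation as an elliptic system. The second, which goes back to \cite{MR,WXY}, is to split $\nabla u$ at the boundary into tangential derivatives, $\dv u$, and the quantity $\omega\times n+Ku$, which vanishes on $\partial\Omega$.

(i) \emph{The weight.} After division by $\rho$ the viscous term is $\ep\rho^{-1}Lu$, which dominates near the vacuum however small $\ep$ is. For $\delta=0$ the weight $\rho^{\delta-1}$ of \cite{XZ,LZ} becomes $\rho^{-1}$; see also Li-Xin \cite{LX}. Energy estimates with this weight call for $\nabla\rho^{-1/2}\in L^\infty$, which excludes finite mass in $\R^3$. We truncate the weight at the density $\lambda$ where inertia and viscosity balance. In the simplest case the weight is $(\rho+\ep)^{-1}$. The energy then controls the region $\rho\ge\lambda$ and the dissipation controls the region $\rho\le\lambda$. The viscous commutators of order $k$ are absorbed with the help of the dissipation of order $k-1$.

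(ii) \emph{The deep vacuum.} If $\nabla\log\rho$ is unbounded, each derivative has to be multiplied by a local length scale which vanishes with $\rho$. The energy then gives no Lipschitz bound where $\rho\ll\lambda$. There $Lu$ is very small in $L^2$, and we recover the bound by interpolation and elliptic regularity.

(iii) \emph{The life span.} We arrange the top-order estimate to be linear once some low-order norms are bounded. As in Ayd\i n-Kukavica \cite{AK}, we avoid a high-order estimate of the vorticity. The low-order norms either converge to those of the Euler flow or obey linear maximum principles. This gives the whole Euler interval. For the normal derivative of the density we use the damped transport equation of Matsumura-Nishida \cite{MN}.

\medskip
\noindent{\bf Main Results:}

\begin{defn}\label{def-sol}
A pair $(\rho,u)$ with $\rho\ge0$ is a strong solution on $[0,T]$ if
\begin{align*}
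&\rho\in L^\infty(0,T;W^{1,\infty}),\quad \rho_t\in L^2(0,T;L^\infty),\quad \sqrt\rho\,u,\ \nabla u\in L^\infty(0,T;L^2),\\
&u\in L^\infty(0,T;L^6),\quad \nabla u\in L^2(0,T;H^1\cap L^\infty),\quad (\rho u)_t\in L^2(0,T;L^2_{loc}(\overline\Omega)),
\end{align*}
the equations \eqref{NS} hold almost everywhere, and \eqref{IC}, \eqref{BC} hold in the sense of traces.
\end{defn}

Let $\kappa=\min\{1,\bg\}/40$. A \emph{scale function} is a positive function $\Phi\in C^1(0,\infty)$ with
\begin{equation}\label{Phi}
\Phi(1)=1,\qquad 0\le r\Phi'(r)\le\kappa\Phi(r),\qquad \inf_{0<r\le1}\Phi(r^5)/\Phi(r)^5>0 .
\end{equation}
We set $\Phi(0)=\Phi(0+)$. Examples are $\Phi=1$, $\Phi=r^a$ with $0<a\le\kappa$, and a multiple of $(\log(A+1/r))^{-q}$ with $q>0$ and $A$ large.

\begin{defn}\label{def-data}
Let $c_0=\rho_0^{\bg}$. The data are admissible if $c_0,u_0\in H^\infty$ and the following conditions hold.

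{\rm(a)} There are a scale function $\Phi$, a constant $C_*$ and $g\in L^2$ such that $\phi_0=\Phi(\rho_0)$ satisfies
\begin{equation}\label{H}
\phi_0^{\,i}|\nabla^ic_0|\le C_*c_0\quad(1\le i\le30),\qquad c_0+\sum_{i=0}^{14}\phi_0^{\,i}|\nabla^iu_0|\le g\,\phi_0^{14}.
\end{equation}

{\rm(b)} If $\partial\Omega\neq\emptyset$, then $\rho_0>0$ on $\partial\Omega$. Moreover, for all $\ep\in(0,1]$ and $j\ge0$, the value of $\partial_t^ju|_{t=0}$ computed from \eqref{NS} satisfies \eqref{BC}.
\end{defn}

\begin{thm}\label{main}
Let the data be admissible and let $0<T<\infty$. Suppose that $(c^E,u^E)\in C^\infty([0,T];H^\infty)$ solves \eqref{E} with $u^E\cdot n=0$ on $\partial\Omega$ and initial value $(c_0,u_0)$. Put $\rho^E=(c^E)^{1/\bg}$.

Then there are $\ep_0,C>0$ such that, for every $0<\ep\le\ep_0$, the problem \eqref{NS}, \eqref{IC}, \eqref{BC} has a strong solution $(\rho^\ep,u^\ep)$ on $[0,T]$ with
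\begin{equation}\label{unif}
\sup_{[0,T]}\|(\rho^\ep)^{\bg}\|_{W^{1,\infty}}+\int_0^T\|\nabla u^\ep\|^2_{L^2\cap L^\infty}dt\le C .
\end{equation}
As $\ep\to0$,
\begin{equation}\label{conv}
\begin{split}
&\|\rho^\ep-\rho^E\|_{L^\infty((0,T)\times\Omega)}+\ep^{-1/2}\|\sqrt{\rho^\ep}\,(u^\ep-u^E)\|_{L^\infty(0,T;L^2)}\to0,\\
&\|u^\ep-u^E\|_{L^2(0,T;L^\infty)}+\|\nabla(u^\ep-u^E)\|_{L^2(0,T;L^2)}\to0 .
\end{split}
\end{equation}
The spatial derivatives of $(\rho^\ep,u^\ep)$ of order at most $27$ converge uniformly on compact subsets of $\{(t,x)\in[0,T]\times\Omega:\rho^E>0\}$. If $\Omega=\R^3$, then also $\nabla u^\ep\to\nabla u^E$ in $L^2(0,T;L^\infty)$.
\end{thm}

\begin{rmk}
Condition {\rm(a)} holds in each of the following cases.

{\rm(i)} $\rho_0=(1+|x|^2)^{-l/2}$ with $l>3/(\gamma-1)$, or $\rho_0=\exp(-\sqrt{1+|x|^2})$, and $u_0\in H^\infty$ is arbitrary. Take $\Phi=1$.

{\rm(ii)} $\rho_0=e^{-|x|^2}$ and $u_0$ is any Schwartz field. Take the logarithmic $\Phi$ with $q=1/2$.

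{\rm(iii)} $G$ is any bounded open set, $f$ is a regularized distance to $\R^3\setminus G$, and $\rho_0=e^{-1/f}$ in $G$, $\rho_0=0$ elsewhere. The velocity $u_0$ is any smooth field vanishing to infinite order outside $G$. Take the logarithmic $\Phi$ with $q=2$.

Condition {\rm(b)} holds, for instance, if $\rho_0$ is a positive constant and $u_0=0$ near $\partial\Omega$. Since $T$ need not be small, the theorem then covers waves that reach the wall later. The Euler solution exists for some $T>0$ by \cite{MUK}, combined near the boundary with \cite{Sch} and finite speed of propagation.
\end{rmk}

\begin{rmk}
Some condition on $u_0$ at the vacuum is necessary. If \eqref{conv} holds, a small ball in the interior of $\{\rho_0=0\}$ stays empty for a time independent of $\ep$. There $Lu^\ep=0$, and hence $Lu_0=0$. On the other hand, we do not need the compatibility condition of \cite{CCK} at the vacuum. The theorem does not cover a physical vacuum boundary, and we do not discuss uniqueness for fixed $\ep$. The numerical exponents have not been optimized.
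\end{rmk}

\noindent{\bf Structure of the Paper:}

Section \ref{s2} collects the conormal calculus and some classical facts. Section \ref{s3} proves Theorem \ref{main}. In \S\ref{s31} we lift the density by a parameter $\sigma$ and introduce the weights. In \S\ref{s32} we bound the top-order energy, assuming that a low-order quantity is at most $R$. In \S\ref{s33} we compare the solution with the Euler flow. In \S\ref{s34} we bound the low-order quantity independently of $R$. The limit $\sigma\to0$ is taken in \S\ref{s35}.

\section{Preliminaries}\label{s2}

Let $d(x)$ be the distance to $\partial\Omega$. The Euler flow preserves $\partial\Omega$ and the positivity of $c^E$ along trajectories. Hence there is $d_0>0$ such that $d$ is smooth and $c^E>0$ wherever $d\le4d_0$, for all $t\in[0,T]$. Set
\[
\Omega_r=\{x\in\Omega:d(x)<rd_0\},\qquad \cC=\Omega_4,\qquad \cO=\Omega\setminus\overline{\Omega_2}.
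\]
In the collar $\cC$ put $n=-\nabla d$, $\partial_n=n\cdot\nabla$ and $\Pi=\mathbb I_3-n\otimes n$, and extend $K$ smoothly. The matrix $\nabla n$ is symmetric and $\partial_nn=0$.

Fix a smooth $\theta$ with $0\le\theta\le1$, $\theta=1$ on $\Omega_1$ and $\theta=0$ on $\cO$. Fix a smooth $\tilde d$, positive in $\Omega$, with $\tilde d=d$ on $\Omega_1$ and $\tilde d=1$ on $\cO$. The conormal fields are
\[
Z_i=\tilde d\,\partial_i,\qquad Z_{3+i}=\theta\,(\Pi\nabla)_i,\qquad i=1,2,3 .
\]
Every smooth field tangent to $\partial\Omega$ is a combination of these with smooth coefficients. For $I=(j;i_1,\dots,i_r)$ put $|I|=j+r$ and
\[
Z^I=\partial_t^jZ_{i_1}\cdots Z_{i_r},\qquad |f|_k=\sum_{|I|\le k}\theta^j|Z^If|,\qquad \|f\|_k=\big\||f|_k\big\|_{L^2(\cC)} .
\]
Here $\theta^0=1$, and $j$ always denotes the number of time derivatives in $I$. If $\Omega=\R^3$, the sets $\Omega_r$ are empty, $\theta=0$, $\tilde d=1$, and all statements about $\cC$ are void.

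We have $|fg|_k\le C\sum_i|f|_i|g|_{k-i}$ and $\theta^j|[Z^I,\nabla]f|\le C|\nabla f|_{|I|-1}$. Moreover,
\begin{equation}\label{zones}
|f_t|_k+|\Pi\nabla f|_k+d\,|\nabla f|_k\le C|f|_{k+1}\ \text{ in }\Omega_1,\qquad |\nabla f|_k\le C|f|_{k+1}\ \text{ in }\cC\setminus\Omega_{1/2}.
\end{equation}
On vector fields we also use the Lie derivatives $\cZ_iv=Z_iv-(v\cdot\nabla)Z_i$, and we define $\cZ^I$ in the same way as $Z^I$.

The first lemma contains the decomposition of $\nabla u$ used in \cite{MR,WXY,LZ}.

\begin{lem}\label{lem-geom}
{\rm(i)} The differences $\cZ^Iu-Z^Iu$ and $\dv\cZ^Iu-Z^I\dv u$ are linear combinations of the components of $Z^Ju$, where $|J|<|I|$ and $J$ has $j$ time derivatives. The coefficients are smooth and vanish in $\cO$. If $u\cdot n=0$ on $\partial\Omega$, then $\cZ^Iu\cdot n=0$ on $\partial\Omega$.

{\rm(ii)} In $\Omega_1$,
\begin{equation}\label{dec}
\partial_n(u\cdot n)=\dv u-\Pi:\nabla u,\qquad \Pi\partial_nu=\omega\times n+\Pi\nabla(u\cdot n)-(\nabla n)u,
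\end{equation}
\begin{equation}\label{second}
|\nabla^2u|_k\le C\big(|Lu|_k+|\nabla u|_{k+1}\big).
\end{equation}
The expressions $\Pi:\nabla u$ and $n\cdot\curl u$ contain only the derivatives $\Pi\nabla$.
\end{lem}

\begin{proof}
The bracket of two tangent fields is tangent, and $\dv\cZ_iv=Z_i\dv v-v\cdot\nabla\dv Z_i$. Induction gives (i). The identities \eqref{dec} follow from $\nabla=n\partial_n+\Pi\nabla$ and $(\omega\times n)_i=n_l(\partial_lu_i-\partial_iu_l)$. Finally, $Lu+(\alpha\mathbb I_3+(\alpha+\beta)n\otimes n)\partial_n^2u$ involves only $\nabla u$ and its tangential derivatives, and the matrix in brackets is invertible. This gives \eqref{second}.
\end{proof}

Write $Lu=-\dv Q(u)$ with $Q(u)=\alpha\nabla u+(\alpha+\beta)\dv u\,\mathbb I_3$. Since $\alpha+\beta>0$, we have $Q(u):\nabla u\ge\alpha|\nabla u|^2$. If $v\cdot n=0$ on $\partial\Omega$, then $v\cdot Q(u)n=\alpha\,v\cdot\Pi\partial_nu$ there. By \eqref{dec}, the conditions \eqref{BC} imply
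\begin{equation}\label{Robin}
\Pi\partial_nu=-(K+\nabla n)u\qquad\text{on }\partial\Omega .
\end{equation}

Next come a Hardy inequality and two interpolation inequalities. Their constants do not depend on $t_1\in(0,T]$.

\begin{lem}\label{lem-int}
Let $f$ be smooth on $[0,t_1]\times\overline{\Omega_1}$.

{\rm(i)} If $f=0$ on $\partial\Omega$, then $\||f/d|_k\|_{L^q(\Omega_1)}\le C\||\partial_nf|_k\|_{L^q(\Omega_1)}$ for $q=2,\infty$.

{\rm(ii)} Suppose that $\|\nabla f\|_{L^\infty(\Omega_1)}+\||f|_{30}\|_{L^2(\Omega_1)}\le M$ on $[0,t_1]$. Suppose also that, at $t=0$, the space-time derivatives of $f$ of order at most $60$ are bounded by $M$. Then
\[
|\nabla f|_{17}\le CMd^{-17/18},\qquad |f|_{17}\le CM .
\]

{\rm(iii)} If $h\in C^2([0,a])$ and $a,\tau>0$, then
$\sup|h'|\le|h'(0)|+2\tau^{-1}\sup|h|+\tau\sup|h''|$.
\end{lem}

\begin{proof}
In normal coordinates $(x',d)$ the conormal fields may be replaced by $\partial_{x'}$ and $d\partial_d$, which commute with dilations in $d$. Thus (i) follows from $f/d=\int_0^1(\partial_df)(x',\tau d)\,d\tau$ and Minkowski's inequality.

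For (ii), extend $f$ to $-1\le t\le0$ by its Taylor polynomial in $t$ of degree $30$. In the variables $(t,x',\log d)$ the conormal derivatives are ordinary derivatives, and the volume element is comparable to $d$. Sobolev's inequality on spatial boxes of fixed size gives $|f|_{28}\le CMd^{-1/2}$. Hence $|\nabla f|_{27}\le CMd^{-3/2}$. Interpolating with $|\nabla f|\le CM$ on space-time boxes gives the exponent $\frac32\cdot\frac{17}{27}=\frac{17}{18}$. The bound for $|f|_{17}$ follows by integration in $d$ from $d=d_0$.

For (iii), apply Taylor's formula on $[t-\tau,t]$ if $t\ge\tau$, and integrate $h''$ over $[0,t]$ otherwise.
\end{proof}

The interior estimate for the Lam\'e system is a case of \cite{ADN}.

\begin{lem}\label{lem-ell}
For $k\ge0$ and $u$ smooth on the closed unit ball,
\[
\|\nabla u\|_{C^{k,1/2}(B_{1/2})}\le C\big(\|\nabla u\|_{L^2(B_1)}+\|Lu\|_{C^k(B_1)}\big).
\]
\end{lem}

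Finally we recall the classical local theory away from vacuum. For slip conditions see \cite{Za,Ho,Mu}. As usual, higher regularity propagates by differentiation in time and elliptic regularity.

\begin{lem}\label{lem-loc}
Fix $\ep>0$ and $\rho_\infty>0$. Let the initial values satisfy $(\rho-\rho_\infty,u)\in H^\infty$, $\inf\rho>0$, and the compatibility conditions of all orders. Then \eqref{NS}, \eqref{BC} has a unique maximal solution with $(\rho-\rho_\infty,u)\in C^\infty([0,T_*);H^\infty)$ and $\inf\rho(t)>0$. If $T_*<\infty$, the quantity
\[
\|\rho^{-1}\|_{L^\infty}+\|\rho-\rho_\infty\|_{H^1\cap W^{1,\infty}}+\|u\|_{H^2\cap W^{2,\infty}}
\]
is unbounded on $[0,T_*)$.
\end{lem}

\section{Uniform Existence and Convergence}\label{s3}

Throughout this section $\ell=15$ and $m=2\ell=30$.

\subsection{Reformulation}\label{s31}

For $0<\sigma\le\ep\le1$, let $(\rho,u)$ be the solution given by Lemma \ref{lem-loc} with
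\[
c|_{t=0}=c_0+\sigma(1-\theta),\qquad u|_{t=0}=u_0 .
\]
The data are unchanged in $\Omega_1$, so they remain compatible. With $s=\log\rho$ the equations become
\begin{equation}\label{ref}
\dot s+\dv u=0,\qquad \dot u+c^2\nabla s+\ep\rho^{-1}Lu=0 .
\end{equation}

Define $\lambda\in(0,1]$ by $\lambda\Phi(\lambda)^2=\ep$. The local length scale and the truncated singular weight are
\[
\phi=\Phi(\rho),\qquad \xi=\frac1{(\rho+\lambda)\,\Phi(\rho+\lambda)^{28}} .
\]
By \eqref{Phi}, $\Phi$ is nondecreasing and $r^{-\kappa}\Phi(r)$ is nonincreasing. In particular $\Phi(r)\ge r^\kappa$ for $r\le1$, and $\ep\ge\lambda^{1+2\kappa}$.

In $\cO$ we measure derivatives by
\[
[f]_k=\sum_{i=0}^k\phi^i|\nabla^if|,\qquad \js k=\sum_{i=1}^k\phi^i|\nabla^is| .
\]
The energies are $\cE_0=\int\xi\rho|u|^2$ and, for $1\le k\le m$,
\[
\cE_k=\sum_{|I|=k}\int\xi\phi^{2k}\theta^{2j}\rho\big(|\cZ^Iu|^2+c^2|Z^Is|^2\big).
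\]
We also put
\[
\cE=1+\sum_{k=0}^m\cE_k,\qquad \cD_k=\ep\|\nabla u\|_k^2+\ep\int_{\cO}\xi[\nabla u]_k^2,\qquad \cD=\cD_m,\qquad
\cF=\cE+\|\nabla s\|_{m-1}^2+\ep\cD .
\]
The low-order quantity is
\[
\cN(t)=\sup_{[0,t]\times\cC}\Big(|u|_{\ell+1}+|s|_{\ell+1}+|\nabla s|_\ell+|\nabla u|+\ep|\nabla u|_{\ell+1}\Big)+\int_0^t\big\|[\nabla u]_\ell\big\|^2_{L^\infty(\cO)}dt' .
\]

We write $C_0$ for constants that depend only on $\Omega,K,\alpha,\beta,\gamma,\Phi,T$, the data and the Euler solution. In $\cC$ we put $s^E=\log\rho^E$.

\begin{lem}\label{lem-init}
At $t=0$, each space-time derivative of $(u-u^E,s-s^E)$ is $O(\ep)$ uniformly in $\cC$. Moreover, $\js m\le C_0$ in $\cO$ at $t=0$, and $\cE(0)+\cN(0)\le C_0$.
\end{lem}

\begin{proof}
In $\cC$ the density is bounded below, so the first statement follows from \eqref{ref} and $\sigma\le\ep$.

For $i\le m$ we have $i\kappa<\bg$. Hence $r^{\bg}\Phi(r)^{-i}$ is increasing and tends to $0$ as $r\to0$. By \eqref{H}, and by continuity at vacuum points, $|\nabla^ic|=|\nabla^ic_0|\le C_*c\,\phi^{-i}$ in $\cO$. The chain rule for $s=\bg^{-1}\log c$ gives
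\[
\js m\le C_0,\qquad c\js m\le C_0\sum_{i=1}^m\phi^i|\nabla^ic_0| .
\]

If $\Phi(0)>0$, then $|\nabla c_0|\le C_0c_0$, so $\rho_0$ has no zeros. If $\Phi(0)=0$, then \eqref{H} shows that $u_0=0$ almost everywhere on $\{\rho_0=0\}$. In both cases $c_0$, $u_0$ and all their derivatives vanish almost everywhere on that set.

Since $\phi_0\le\phi\le C_0$, the quantity $\phi^{i-14}|\nabla^i(c_0,u_0)|$ is bounded by $C_0g$ for $i\le14$, and by $C_0|\nabla^i(c_0,u_0)|$ for $i>14$. As $\xi\rho\le\phi^{-28}$, this bounds $\cE(0)$.
\end{proof}

\subsection{A priori estimates independent of $\ep$ and $\sigma$}\label{s32}

We now assume that
\begin{equation}\label{boot}
0<t_1\le T,\qquad t_1<T_*,\qquad \cN(t_1)\le R,
\end{equation}
and we work on $[0,t_1]$. Constants $C$ may depend on $R$ as well, but never on $\ep$, $\sigma$ or $t_1$. We take $\ep$ small in terms of $R$. Put
\[
\Lambda(t)=1+\big\|[\nabla u]_\ell\big\|_{L^\infty(\cO)},\qquad\text{so that}\qquad \|\nabla u\|_{L^\infty}\le C\Lambda,\quad \int_0^{t_1}\Lambda^2dt\le C .
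\]

Integration along trajectories gives $\rho\le C$. Therefore
\[
c\le C\phi\le C,\qquad \xi\ge C^{-1} .
\]
In $\cC$ the functions $\rho,c,\phi,\xi$ are bounded above and below. By Lemma \ref{lem-geom}(i), $\cE$ is comparable to
\[
1+\|u\|_m^2+\|s\|_m^2+\int_{\cO}\xi\rho\big([u]_m^2+c^2\js m^2\big).
\]
In each product below, at most one factor has order larger than $\ell$. The other factors are estimated in $L^\infty$.

\medskip
{\it 3.2.1. The density and the weight away from the boundary.}

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $\Omega_3$ and $\chi=1$ outside $\cC$.

\begin{lem}\label{lem-out}
We have $\js\ell\le C$ in $\cO$. In all of $\Omega$,
\begin{equation}\label{weight}
\phi|\nabla s|\le C,\qquad \ep|\nabla\xi|^2\le C\rho\,\xi^2,\qquad \xi(\rho\phi^2+\ep)\ge C^{-1}\Phi(\rho+\lambda)^{-26}.
\end{equation}
There is $\zeta\ge0$ with $\js m\le C+\zeta$ in $\cO$ such that $\cS=\ep\int\chi\xi\zeta^2$ satisfies
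\begin{equation}\label{S}
\cS(0)=0,\qquad \cS'\le C\big(\Lambda\cS+\cS^{1/2}\cD^{1/2}+\cE\big).
\end{equation}
\end{lem}

\begin{proof}
Differentiate the first equation of \eqref{ref} and use $|D_t\log\phi|\le|\dv u|$. In $\cO$ this gives
\begin{equation}\label{strans}
D_t\js k\le C[\nabla u]_k+C\sum_{i=0}^{k-1}[\nabla u]_i\js{k-i}.
\end{equation}
For $k=\ell$ the right side is at most $C\Lambda(1+\js\ell)$. A backward trajectory in $\cO$ reaches either $t=0$ or $\{d=2d_0\}$, and $\js\ell\le C$ at such points. Gronwall's inequality bounds $\js\ell$. With \eqref{boot}, this gives $\phi|\nabla s|\le C$ in $\Omega$.

It follows that $|\nabla\xi|\le C\xi\rho(\rho+\lambda)^{-1}\phi^{-1}$, and hence
\[
\ep\frac{|\nabla\xi|^2}{\xi^2}\le C\rho\,\frac{\lambda\rho}{(\rho+\lambda)^2}\,\frac{\Phi(\lambda)^2}{\Phi(\rho)^2}\le C\rho .
\]
In the last step we used $\Phi(\lambda)/\Phi(\rho)\le\max\{1,(\lambda/\rho)^\kappa\}$. Next, $\rho\phi^2+\ep=\rho\Phi(\rho)^2+\lambda\Phi(\lambda)^2$ is comparable to $(\rho+\lambda)\Phi(\rho+\lambda)^2$. This proves \eqref{weight}.

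For $k=m$, \eqref{strans} now reads $D_t\js m\le C_1(\Lambda\js m+[\nabla u]_m)$. We choose $C_1$ larger than the initial bound for $\js m$. Set
\[
\zeta=\Big(\js m-C_1\exp\Big(C_1\int_0^t\Lambda\,dt'\Big)\Big)_+ .
\]
Then $\zeta|_{t=0}=0$ and $D_t\zeta\le C_1(\Lambda\zeta+[\nabla u]_m)$. Multiply by $\ep\chi\xi\zeta$, integrate, and use $|\dot\xi|\le C\Lambda\xi$. The term containing $u\cdot\nabla\chi$ is supported in $\overline{\cC}$ and is bounded by $C\cE$. This gives \eqref{S}.
\end{proof}

{\it 3.2.2. Normal derivatives in the collar.}

In $\Omega_1$ we write $u\cdot\nabla=b\cdot Z$, where $b=((u\cdot n)n/d,\ u)\in\R^6$.

\begin{lem}\label{lem-col}
{\rm(i)} In $\Omega_1$ we have $|b|_\ell\le C$ and $|u\cdot n|_\ell\le Cd$. Also
\[
\big\||b|_{m-1}+|\dot u|_{m-1}\big\|_{L^2(\Omega_1)}\le C\cE^{1/2}.
\]

{\rm(ii)} For $|I|\le m$, $\ \|\theta^j[Z^I,u\cdot\nabla](u,s)\|_{L^2(\cC)}\le C\cE^{1/2}$.

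{\rm(iii)} In $\cC$ we have $\ep|\nabla^2u|_\ell\le C$. Also $\|u_t\|_{m-1}+\|s_t\|_{m-1}+\ep\|\nabla^2u\|_{m-1}\le C\cF^{1/2}$.
\end{lem}

\begin{proof}
(i) By \eqref{dec} and Lemma \ref{lem-int}(i), the norm of $|b|_k$ in $L^2(\Omega_1)$ or $L^\infty(\Omega_1)$ is controlled by that of $|\dv u|_k+|u|_{k+1}$. We use
\[
\dv u=-s_t-u\cdot\Pi\nabla s-(u\cdot n)\partial_ns .
\]
By \eqref{boot}, $|\dv u|_\ell\le C$. This gives the two pointwise bounds.

Consider $Z^A(u\cdot n)Z^B\partial_ns$ with $|A|+|B|\le m-1$. If $|A|\le\ell$, the first factor is $O(d)$ and the product is at most $C|s|_m$. Otherwise the second factor is bounded. Thus $|\dv u|_{m-1}$, and with it $|b|_{m-1}$, is $O(\cE^{1/2})$ in $L^2(\Omega_1)$. The same follows for $\dot u=u_t+b\cdot Zu$.

(ii) Outside $\Omega_1$ this is Leibniz' rule and \eqref{zones}. In $\Omega_1$ let $f=(u,s)$. The commutator consists of terms bounded by $C|f|_m$ and of terms $Z^Ab\,Z^Bf$ with $1\le|A|,|B|\le m$ and $|A|+|B|\le m+1$. If $|A|\le m-1$, we use (i). If $|A|=m$, the term is $Z^Ab\cdot Zf$. Since $d\,|Z^A((u\cdot n)n/d)|\le C|u|_m$, it is at most $C|u|_m|\nabla f|\le C|u|_m$.

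(iii) In $\Omega_1$ the time derivatives are covered by \eqref{zones}. For $\nabla^2u$ we use \eqref{second}, the identity $\ep Lu=-\rho\dot u-\rho^\gamma\nabla s$, and (i). In $\cC\setminus\Omega_1$ we have $\ep|\nabla^2u|_k\le C\ep|\nabla u|_{k+1}$, and $u_t,s_t$ are then estimated from \eqref{ref}.
\end{proof}

Let $p=\partial_ns$ and $\nu=2\alpha+\beta$, so that $Lu=\alpha\curl\omega-\nu\nabla\dv u$. We take the normal component of the momentum equation and substitute $\dv u=-\dot s$. This gives
\[
\ep\nu\dot p+\rho^\gamma p=-\rho\,\dot u\cdot n-\ep H,\qquad H=\alpha\,n\cdot\curl\omega+\nu(\partial_nu-u\cdot\nabla n)\cdot\nabla s .
\]
Hence, in $\Omega_1$,
\begin{equation}\label{p}
\ep\nu D_tZ^Jp+\rho^\gamma Z^Jp=-Z^J(\rho\,\dot u\cdot n)-[Z^J,\rho^\gamma]p-\ep Z^JH-\ep\nu[Z^J,b\cdot Z]p .
\end{equation}

\begin{lem}\label{lem-p}
There is a function $\cP(t)\ge0$ with $\cP(0)\le C$ and
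\[
\ep\cP'+\|\nabla s\|_{m-1}^2\le C(\cE+\ep\cD).
\]
\end{lem}

\begin{proof}
Let $\chi_1$ be a cutoff equal to $1$ on $\Omega_{1/2}$ and to $0$ outside $\Omega_1$. Put $\cP_k=\sum_{|J|\le k}\|\chi_1Z^Jp\|_{L^2}^2$ and $\cP_{-1}=0$. By \eqref{zones}, $\|\nabla s\|_k^2\le C(\cE+\cP_k)$ for $k\le m-1$.

Let $|J|\le k\le m-1$. We estimate the four terms on the right of \eqref{p} in $L^2(\Omega_1)$, reading norms of order $-1$ as zero. The first is at most $C\cE^{1/2}$ by Lemma \ref{lem-col}(i). The second is at most $C(\cE^{1/2}+\|\nabla s\|_{k-1})$. The fourth is at most $C\ep(\cE^{1/2}+\|\nabla s\|_k)$.

In the third term, $\ep Z^J(n\cdot\curl\omega)$ is bounded by $C\ep|\nabla u|_m$. For the products $\ep Z^A\nabla u\,Z^B\nabla s$ we use $|\nabla u|\le R$ if $|A|=0$, then $\ep|\nabla u|_\ell\le R$ if $1\le|A|\le\ell$, and $|\nabla s|_\ell\le R$ if $|A|>\ell$. So the third term is at most
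\[
C\big(\cE^{1/2}+(\ep\cD)^{1/2}+\|\nabla s\|_{k-1}+\ep\|\nabla s\|_k\big).
\]

Multiply \eqref{p} by $\chi_1^2Z^Jp$ and integrate, using $u\cdot n=0$ and $\rho^\gamma\ge C^{-1}$. We obtain
\[
\ep\cP_k'+C^{-1}\cP_k\le C(\cE+\ep\cD+\cP_{k-1}+\ep\cP_k).
\]
The last term is absorbed for small $\ep$. A combination of the $\cP_k$ with sufficiently fast decreasing positive coefficients has the required property.
\end{proof}

{\it 3.2.3. The weighted energy estimate.}

\begin{lem}\label{lem-energy}
We have $\ \sup_{[0,t_1]}\cE+\int_0^{t_1}\cD\,dt\le C$.
\end{lem}

\begin{proof}
{\bf Step 1. Order zero.} Multiply the second equation of \eqref{ref} by $\xi\rho u$ and integrate. By \eqref{weight},
\[
\ep\int|\nabla\xi||u||\nabla u|\le C\cE_0^{1/2}\cD_0^{1/2}.
\]
The pressure term is at most $C\cE$, because $c^2|\nabla s|\le Cc\,\phi|\nabla s|$. The boundary term is bounded by \eqref{Robin} and \eqref{boot}. Hence
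\begin{equation}\label{E0}
\cE_0'+C^{-1}\cD_0\le C\Lambda\cE .
\end{equation}

{\bf Step 2. The identity of order $k$.} Let $1\le k=|I|\le m$. Put $v=\cZ^Iu$, $S=Z^Is$ and $W=\xi\phi^{2k}\theta^{2j}$. Applying $Z^I$ and $\cZ^I$ to \eqref{ref} gives
\[
\dot S+\dv v=G,\qquad \dot v+c^2\nabla S+\ep\rho^{-1}Lv=F,
\]
where $F$ and $G$ are the commutators. Multiply by $W\rho c^2S$ and $W\rho v$. Since $v\cdot n=0$ on $\partial\Omega$,
\begin{equation}\label{id}
\frac12\frac d{dt}\int W\rho(|v|^2+c^2S^2)+\ep\int WQ(v):\nabla v=J_1+J_2+J_3+J_4,
\end{equation}
where
\begin{align*}
J_1&=\frac12\int\rho\big(\dot W|v|^2+D_t(Wc^2)S^2\big)+\int S\,v\cdot\nabla(W\rho c^2), &
J_2&=-\ep\int v\cdot Q(v)\nabla W,\\
J_3&=\int W\rho\,(F\cdot v+c^2GS), &
J_4&=\ep\alpha\int_{\partial\Omega}W\,v\cdot\Pi\partial_nv .
\end{align*}

{\bf Step 3. The integrals over $\Omega\setminus\cC$.} Here only ordinary spatial derivatives $Z^I=\cZ^I=\partial^I$ contribute. The logarithms of $W$, $Wc^2$ and $W\rho c^2$ have material derivatives $O(\Lambda)$ and gradients $O(1/\phi)$. Since $c\le C\phi$, the contribution to $J_1$ is at most $C\Lambda\cE$. Since $k\ge1$,
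\begin{equation}\label{gain}
\phi^{k-1}|v|\le[\nabla u]_{k-1}.
\end{equation}
So the contribution to $J_2$ is at most $C\cD_{k-1}^{1/2}\cD_k^{1/2}$.

We have $G=-[\partial^I,u\cdot\nabla]s$ and $F=F_1+F_2$, where
\[
F_1=-[\partial^I,u\cdot\nabla]u-[\partial^I,c^2]\nabla s,\qquad F_2=-\ep[\partial^I,\rho^{-1}]Lu .
\]
Each product in $F_1$ and $G$ has total order $k+1$, and each of its differentiated factors has order at most $k$. Using $[\nabla u]_\ell\le\Lambda$, $\js\ell\le C$ and $c\le C\phi$, we get
\[
\phi^k(|F_1|+c|G|)\le C\Lambda\big([u]_k+c\js k\big).
\]
These terms contribute at most $C\Lambda\cE$ to $J_3$. Next, $\rho\phi^i|\nabla^i\rho^{-1}|\le C\js i$ for $1\le i\le m$. By Lemma \ref{lem-out},
\[
\rho\phi^{k+1}|F_2|\le C\ep\sum_{i=1}^k\js i[\nabla u]_{k+1-i}\le C\ep\big([\nabla u]_k+\Lambda\zeta\big),
\]
because $k+1-i\le\ell$ when $i>\ell$. By \eqref{gain}, $F_2$ contributes at most $C\cD_{k-1}^{1/2}(\cD_k^{1/2}+\Lambda\cS^{1/2})$.

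{\bf Step 4. The integrals over $\cC$.} By Lemma \ref{lem-geom}(i), $F$ and $G$ are sums, with smooth coefficients, of the following terms:
\begin{itemize}
\item the commutators in Lemma \ref{lem-col}(ii);
\item $Z^Bu$, $u\otimes Z^Bu$ and $\ep\rho^{-1}Z^B(u,\nabla u)$ with $|B|<k$;
\item $Z^A(c^2)Z^B\nabla s$ and $\ep Z^A(\rho^{-1})Z^B\nabla^2u$ with $|A|+|B|\le k$ and $|B|<k$.
\end{itemize}
Each term contains $j$ time derivatives in total. By \eqref{boot} and Lemma \ref{lem-col},
\[
\|\theta^j(F,G)\|_{L^2(\cC)}\le C\cF^{1/2}.
\]

In $J_1$ and $J_2$, derivatives of functions of $\rho$ are bounded. If a derivative falls on $\theta^{2j}$, then $j\ge1$, and we use
\[
\theta^{j-1}(|v|+|S|)\le C\big(|u_t|_{k-1}+|s_t|_{k-1}\big)
\]
together with Lemma \ref{lem-col}(iii). Also $\ep\|\theta^j\nabla v\|_{L^2(\cC)}\le C\cF^{1/2}$. Thus $\cC$ contributes at most $C\cF$ to $J_1+J_2+J_3$.

{\bf Step 5. The boundary term.} Applying $Z^I$ to \eqref{Robin} gives
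\[
|\Pi\partial_nv|\le C\big(|u|_k+|\nabla u|_{k-1}\big)\qquad\text{on }\partial\Omega .
\]
We use the trace inequality $\|f\|^2_{L^2(\partial\Omega)}\le C\|f\|_{L^2(\Omega_1)}\|f\|_{H^1(\Omega_1)}$ and Lemma \ref{lem-col}(iii):
\begin{align*}
|J_4|&\le C\int_{\partial\Omega}\big(\ep^{1/2}|u|_k^2+\ep^{3/2}|\nabla u|_{k-1}^2\big)\\
&\le C\cE+C\cE^{1/2}\cD_k^{1/2}+C\cD_{k-1}^{1/2}\big(\ep\|\nabla u\|_{k-1}+\ep\|\nabla^2u\|_{k-1}\big)
\le C\cF+C\cF^{1/2}\cD_k^{1/2}.
\end{align*}

{\bf Step 6. Conclusion.} After summation over $|I|=k$, the viscous term on the left of \eqref{id} is at least $C^{-1}\cD_k-C\cD_{k-1}-C\cE$. By Young's inequality,
\begin{equation}\label{Ek}
\cE_k'+C^{-1}\cD_k\le C\Lambda^2(\cE+\cS)+C\cF+C\cD_{k-1}.
\end{equation}
Let $\tilde\cE=1+\sum_k\tau^k\cE_k$, with $\tau>0$ small in terms of $R$. Then \eqref{E0} and \eqref{Ek} give
\[
\tilde\cE'+C^{-1}\cD\le C\Lambda^2(\cE+\cS)+C_2\|\nabla s\|_{m-1}^2+C\ep\cD .
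\]
Add \eqref{S} and $C_2$ times the inequality of Lemma \ref{lem-p}. For small $\ep$ we find
\[
\frac d{dt}\big(\tilde\cE+\cS+C_2\ep\cP\big)+C^{-1}\cD\le C\Lambda^2(\tilde\cE+\cS).
\]
Gronwall's inequality and Lemma \ref{lem-init} finish the proof.
\end{proof}

{\it 3.2.4. Pointwise estimates up to the vacuum.}

We have $|\nabla\phi|\le C$ and $|\nabla s|\le C/\phi$. Hence there is $r_0>0$, depending on $R$, with the following property. For $x\in\Omega\setminus\Omega_3$, the ball $B_x=B(x,r_0\phi(t,x))$ lies in $\cO$, and $\rho$ and $\phi$ vary in it by at most a factor $2$.

\begin{lem}\label{lem-lip}
We have
\begin{equation}\label{ut}
\ep\sup_{[0,t_1]}\|\nabla u\|_{L^2}^2+\int_0^{t_1}\!\!\int\big(\rho|u_t|^2+\ep^2\rho^{-1}|Lu|^2\big)dt\le C .
\end{equation}
Moreover, there is $N(t)\ge1$ with $\int_0^{t_1}N^2dt\le C$ such that
\begin{equation}\label{lip}
\|\nabla u\|_{L^2}+\|\nabla u\|_{C^{0,1/2}(\cO)}+\big\|[\nabla u]_{\ell+1}\big\|_{L^\infty(\cO)}\le CN .
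\end{equation}
\end{lem}

\begin{proof}
Multiply the momentum equation by $u_t$. By \eqref{Robin} and the symmetry of $K+\nabla n$,
\[
\int\rho|u_t|^2+\ep\frac d{dt}\Big(\int Q(u):\nabla u+\alpha\int_{\partial\Omega}(K+\nabla n)u\cdot u\Big)\le\int\rho\,|u\cdot\nabla u+c^2\nabla s|^2\le C\Lambda^2\cE .
\]
The boundary integral is bounded by \eqref{boot}. Together with \eqref{ref}, this proves \eqref{ut}.

Set $N^2=\cE+\cD+\ep^2\int\rho^{-1}|Lu|^2$. The last inequality in \eqref{weight} gives
\begin{equation}\label{both}
\int_{\cO}\Phi(\rho+\lambda)^{-26}[\nabla u]_{m-1}^2\le C\int_{\cO}\xi\big(\rho[u]_m^2+\ep[\nabla u]_{m-1}^2\big)\le CN^2 .
\end{equation}
In particular $\|\nabla u\|_{L^2}\le CN$. In $\cC\setminus\Omega_{1/2}$, the spatial derivatives of $u$ of order at most $m-2$ are bounded by Sobolev's inequality.

Let $x\in\Omega\setminus\Omega_3$, and put $f(y)=(Lu)(x+r_0\phi(x)y)$ for $|y|<1$. We evaluate $\rho$ and $\phi$ at $x$. By \eqref{both} and the definition of $N$,
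\[
\|f\|_{H^{28}}\le C\phi^{-5/2}\Phi(\rho+\lambda)^{13}N,\qquad \|f\|_{L^2}\le C\phi^{-3/2}\ep^{-1}\rho^{1/2}N .
\]
We claim that $\|f\|_{C^{16}}\le CN$.

Suppose first that $\rho\ge\ep^4$. Then $\rho\ge\lambda^5$, and \eqref{Phi} gives $\phi\ge C^{-1}\Phi(\rho+\lambda)^5$. Since $25/2<13$, the bound in $H^{28}$ proves the claim.

Suppose next that $\rho<\ep^4$. Then $\ep^{-1}\rho^{1/2}\le\rho^{1/4}$ and $\phi\ge\rho^{1/40}$. Therefore
\[
\|f\|_{C^{16}}\le C\|f\|_{H^{21}}\le C\|f\|_{L^2}^{1/4}\|f\|_{H^{28}}^{3/4}\le C\phi^{-5/2}\rho^{1/16}N\le CN .
\]

The claim shows that $|Lu|\le CN$ outside $\Omega_{1/2}$. Lemma \ref{lem-ell} with $k=0$, on balls of fixed radius, gives the H\"older bound in \eqref{lip}. Finally we apply Lemma \ref{lem-ell} with $k=16$ on $B_x$, after rescaling:
\[
[\nabla u]_{16}(x)\le C\|\nabla u\|_{L^\infty(\cO)}+C\|f\|_{C^{16}}\le CN .\qedhere
\]
\end{proof}

\subsection{Comparison with the Euler flow}\label{s33}

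Fix $R$. In this subsection and the next we consider an arbitrary sequence of triples $(\ep,\sigma,t_1)$ that satisfy \eqref{boot}, with $\sigma\le\ep\to0$. Limits are taken along this sequence, and $t\in[0,t_1]$. Put $w=u-u^E$.

\begin{lem}\label{lem-conv}
We have
\begin{equation}\label{c1}
\sup_{[0,t_1]}\Big(\|c-c^E\|_{L^\infty}+\ep^{-1}\!\int\rho|w|^2\Big)+\int_0^{t_1}\Big(\|\nabla w\|_{L^2}^2+\big\|[\nabla w]_\ell\big\|^2_{L^\infty(\cO)}\Big)dt\to0 .
\end{equation}
The spatial derivatives of $(\rho-\rho^E,w)$ of order at most $27$ tend to zero uniformly on compact subsets of $\{(t,x)\in[0,T]\times\Omega:c^E>0\}$.
\end{lem}

\begin{proof}
{\bf Step 1. The basic inequality.} With $z=c-c^E-\sigma$,
\begin{align*}
\dot z+\bg c\dv w&=-w\cdot\nabla c^E-\bg(z+\sigma)\dv u^E,\\
\dot w+\bg^{-1}c\nabla z+\ep\rho^{-1}Lu&=-w\cdot\nabla u^E-\bg^{-1}(z+\sigma)\nabla c^E .
\end{align*}
Let $Y=\int\rho(|w|^2+\bg^{-2}z^2)$, so that $Y(0)\le C\sigma^2$. Multiply the equations by $\bg^{-2}\rho z$ and $\rho w$. Using $|\nabla(\rho c)|\le C\rho$, \eqref{Robin} and the bound for $u$ on $\partial\Omega$, we obtain
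\begin{equation}\label{Y}
Y'+2\ep\alpha\|\nabla w\|_{L^2}^2\le CY+C\sigma^2+C\ep\int|\nabla u^E||\nabla w|+C\ep\|w\|_{L^2(\partial\Omega)} .
\end{equation}
Young's and Gronwall's inequalities give $Y\le C\ep$ and $\int_0^{t_1}\|\nabla w\|_{L^2}^2dt\le C$. Since $w$ is uniformly Lipschitz in $\cC$, it follows that $w\to0$ uniformly in $\overline{\cC}$.

{\bf Step 2. Convergence of $c$.} The function $\min\{c,|z|\}$ is uniformly Lipschitz in $x$. The integral of its $(2+1/\bg)$-th power is at most $\int\rho z^2\le C\ep$. Hence
\[
\tau_1:=\sigma+\sup_{[0,t_1]\times\Omega}\min\{c,|z|\}\to0 .
\]
At every point, $c\le\tau_1$ or $|z|\le\tau_1$.

Consider a trajectory of $u^E$. Along it $c^E$ varies by at most a factor $C_0$. If $c^E>2\tau_1$ on the whole trajectory, the two alternatives exclude each other. The second holds at $t=0$, so by continuity it holds throughout. Otherwise $c^E\le2C_0\tau_1$ on the whole trajectory, and either alternative gives $|z|\le C\tau_1$. Thus $c-c^E\to0$ uniformly.

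Near a compact subset of $\{c^E>0\}$ the density is now bounded below. There $(\rho,u)$ is bounded in $H^m$ by Lemma \ref{lem-energy}, and $w\to0$ in $L^2$. Interpolation proves the last assertion of the lemma.

{\bf Step 3. Convergence of $\nabla w$ in $L^2$.} A trajectory of $u^E$ that meets $\{c^E=0\}$ lies in this set, and $u^E$ is constant along it by \eqref{E}. We saw in Lemma \ref{lem-init} that $u_0=0$ almost everywhere on $\{c_0=0\}$. Hence $u^E$ and $\nabla u^E$ vanish almost everywhere on $\{c^E=0\}$. It follows that the $L^2$ norm of $\nabla u^E$ over $\{c^E<\tau\}\subset[0,T]\times\Omega$ tends to zero with $\tau$.

For fixed $\tau>0$ the set $\{c^E\ge\tau\}$ is bounded. On it $\nabla w$ is uniformly bounded, and it tends to zero away from $\partial\Omega$ by Step 2. Together with Step 1, these two facts give
\[
\int_0^{t_1}\!\!\int|\nabla u^E||\nabla w|\,dt\to0 .
\]
Dividing \eqref{Y} by $\ep$, we conclude that $\sup Y/\ep+\int_0^{t_1}\|\nabla w\|^2_{L^2}dt\to0$.

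{\bf Step 4. Pointwise convergence in $\cO$.} The bound \eqref{lip} also holds for $w$. Interpolation gives
\[
\|\nabla w\|_{L^\infty(\cO)}\le C\|\nabla w\|_{L^2}^{1/4}N^{3/4}.
\]
Interpolating on the rescaled balls $B_x$ and on $\cO\cap\cC$, we get
\[
\big\|[\nabla w]_\ell\big\|_{L^\infty(\cO)}\le C\|\nabla w\|_{L^\infty(\cO)}^{1/16}N^{15/16}.
\]
H\"older's inequality in time completes the proof of \eqref{c1}.
\end{proof}

\subsection{Solutions away from vacuum on the whole Euler interval}\label{s34}

\begin{lem}\label{lem-close}
There is a constant $R_0$, independent of $R$ and of the sequence, such that $\limsup\cN(t_1)\le R_0$.
\end{lem}

\begin{proof}
All inequalities below hold for sufficiently late terms of the sequence. Recall that $C_0$ does not depend on $R$.

By Lemma \ref{lem-conv}, $\rho\le C_0$ in $\Omega$ and $\rho\ge C_0^{-1}$ in $\cC$. Hence $[\nabla u^E]_\ell\le C_0$, and \eqref{c1} bounds the integral in $\cN(t_1)$ by $C_0$. It remains to treat the supremum over $\cC$. Let $f=(u,s)$, $f^E=(u^E,s^E)$ and $\vartheta=17/18$.

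{\bf Step 1. Conormal derivatives.} By Lemmas \ref{lem-int}(ii), \ref{lem-init} and \ref{lem-energy},
\begin{equation}\label{sing}
|\nabla f|_{\ell+2}\le Cd^{-\vartheta},\qquad |f|_{\ell+2}\le C\qquad\text{in }\Omega_1 .
\end{equation}

The second bound also holds in $\cC\setminus\Omega_1$. To see this, let $|I|\le\ell+2$. In that region, the spatial derivatives of $\theta^jZ^If$ of order at most two are bounded by
\[
C\big(|f|_{\ell+4}+|f_t|_{\ell+2}+|f_{tt}|_\ell\big).
\]
We use \eqref{ref} to express $f_t$ and $f_{tt}$ through spatial derivatives of $f$. The resulting products have total order at most $\ell+4$, so they are bounded in $L^2$ by \eqref{boot} and Lemma \ref{lem-energy}. Sobolev's inequality gives $|f|_{\ell+2}\le C$.

We know that $f-f^E\to0$ uniformly in $\cC$. By interpolation, so do its spatial conormal derivatives of order at most $\ell+1$. For the time derivatives we apply Lemma \ref{lem-int}(iii) repeatedly in the variable $t/\theta(x)$, at points where $\theta(x)>0$. The initial values tend to zero by Lemma \ref{lem-init}. Thus
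\begin{equation}\label{low1}
\sup_{[0,t_1]\times\cC}|f-f^E|_{\ell+1}\to0,\qquad\text{and so}\qquad |u|_{\ell+1}+|s|_{\ell+1}\le C_0\ \text{ in }\cC .
\end{equation}
By \eqref{zones} and $|f|_{\ell+2}\le C$, all terms in the supremum defining $\cN$ are now at most $C_0$ in $\cC\setminus\Omega_1$. From here on we work in $\Omega_1$.

{\bf Step 2. The term $\ep|\nabla u|_{\ell+1}$ and the acceleration.} By \eqref{second}, \eqref{ref} and \eqref{sing},
\[
\ep|\nabla^2u|_{\ell+1}\le Cd^{-\vartheta}.
\]
For $d\ge\ep$ we use \eqref{sing}. For $d<\ep$ we integrate the last bound along the normal, starting from $d=\ep$. In both cases
\begin{equation}\label{low2}
\ep|\nabla u|_{\ell+1}\le C\ep^{1-\vartheta}\to0 .
\end{equation}

Next write
\[
\dot u=u_t+u^E\cdot\nabla u+w\cdot\Pi\nabla u+(w\cdot n)\partial_nu .
\]
The field $u^E$ is smooth and tangent to $\partial\Omega$, so the first three terms are controlled by \eqref{low1}. By Lemma \ref{lem-col}(i) and \eqref{low1}, $|w\cdot n|_\ell\le\min\{Cd,o(1)\}$. Since $\vartheta<1$, \eqref{sing} shows that $|(w\cdot n)\partial_nu|_\ell\to0$ uniformly. Hence
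\begin{equation}\label{low3}
|\dot u|_\ell\le C_0 .
\end{equation}

{\bf Step 3. The normal derivative of the density.} Let $|J|=k\le\ell$ in \eqref{p}. The last two terms tend to zero uniformly, by \eqref{low2}, \eqref{boot} and $|b|_\ell\le C$. By \eqref{low1} and \eqref{low3},
\[
\big|\ep\nu D_tZ^Jp+\rho^\gamma Z^Jp\big|\le C_0\big(1+|p|_{k-1}\big),\qquad |p|_{-1}=0 .
\]
A backward trajectory in $\Omega_1$ reaches $t=0$ or $\{d=d_0\}$, where $|Z^Jp|\le C_0$. Since $\rho^\gamma\ge C_0^{-1}$, integration along it gives $\sup|Z^Jp|\le C_0(1+\sup|p|_{k-1})$. By induction,
\[
|\nabla s|_\ell\le C_0 .
\]
It follows that $|\dv u|=|\dot s|\le C_0$. By \eqref{second}, also $\ep|\nabla^2u|\le C_0$.

{\bf Step 4. The tangential vorticity.} Let $\eta=\omega\times n+Ku$. It vanishes on $\partial\Omega$, and it is bounded by $C_0$ at $t=0$ and on $\{d=d_0\}$. By \eqref{dec}, \eqref{low1} and Step 3,
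\[
|\nabla u|\le C_0(1+|\eta|).
\]
The curl of the momentum equation is
\[
\rho\dot\omega-\ep\alpha\Delta\omega=\rho\,(\omega\cdot\nabla u-\omega\dv u)-\nabla\rho\times\dot u .
\]
We split $\omega\cdot\nabla u=\omega\cdot\Pi\nabla u+(\omega\cdot n)\partial_nu$. In each product one factor consists of tangential derivatives, which are bounded by $C_0$. So the right side is at most $C_0(1+|\eta|)$. Furthermore,
\begin{align*}
\rho\dot\eta-\ep\alpha\Delta\eta={}&(\rho\dot\omega-\ep\alpha\Delta\omega)\times n+\omega\times(\rho\,u\cdot\nabla n-\ep\alpha\Delta n)\\
&-2\ep\alpha\sum_i\partial_i\omega\times\partial_in+(\rho D_t-\ep\alpha\Delta)(Ku).
\end{align*}
Since $\partial_nn=0$, the sum contains only tangential derivatives of $\omega$, and this term tends to zero by \eqref{low2}. The last term is controlled by \eqref{low3} and $\ep|\nabla^2u|\le C_0$. Therefore
\[
(\rho D_t-\ep\alpha\Delta)|\eta|^2\le C_0\,\rho\,(1+|\eta|^2).
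\]
The maximum principle gives $1+|\eta|^2\le C_0e^{C_0T}$. This bounds $|\nabla u|$ independently of $R$.
\end{proof}

\begin{prop}\label{prop}
There are $R$ and $\ep_0>0$ such that $T_*>T$ and $\cN(T)\le R$ whenever $0<\sigma\le\ep\le\ep_0$.
\end{prop}

\begin{proof}
Enlarge $R_0$ so that $\cN(0)\le R_0$ for all $\sigma\le\ep\le1$, and set $R=R_0+1$. The function $\cN$ is continuous on $[0,T_*)$. If it reached the value $R$ at times $t_1\le T$ along a sequence with $\sigma\le\ep\to0$, we would contradict Lemma \ref{lem-close}. Hence $\cN<R$ on $[0,T]\cap[0,T_*)$ for all small $\ep$.

Fix such $\ep$ and $\sigma$. On this interval $\rho$ has a positive lower bound, because $\int\|\dv u\|_{L^\infty}dt\le C$. Lemma \ref{lem-energy} then bounds $u$ in $H^m(\cO)$ and $\nabla\rho$ in $H^{m-1}(\cO)$. In $\cC$, the functions $\nabla\rho,u,\nabla u,\nabla^2u$ are bounded by \eqref{boot} and Lemma \ref{lem-col}(iii). The continuity equation bounds $\rho-\rho_\infty$ in $L^2$. By Lemma \ref{lem-loc}, $T_*>T$.
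\end{proof}

\subsection{The limit to the flow with vacuum and the proof of Theorem \ref{main}}\label{s35}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. Existence.} Fix $\ep\le\ep_0$, and denote the solutions of Proposition \ref{prop} by $(\rho^\sigma,u^\sigma)$. By \eqref{weight}, $\rho^\sigma$ and $c^\sigma$ are bounded in $L^\infty(0,T;W^{1,\infty})$. By \eqref{boot} and \eqref{lip}, $\nabla u^\sigma$ is bounded in $L^2(0,T;L^2\cap L^\infty)$. By Lemma \ref{lem-energy}, $\sqrt{\rho^\sigma}u^\sigma$ is bounded in $L^\infty(0,T;L^2)$. These bounds do not depend on $\ep$ or $\sigma$.

The next bounds depend on $\ep$ but not on $\sigma$. By \eqref{ut} and Sobolev's inequality
\begin{equation}\label{sob}
\|v\|_{L^6}\le C\big(\|\nabla v\|_{L^2}+\|v\|_{L^2(\cC)}\big),\qquad v\in H^1,
\end{equation}
$u^\sigma$ is bounded in $L^\infty(0,T;L^6)$ and $\nabla u^\sigma$ in $L^\infty(0,T;L^2)$. Moreover $\nabla^2u^\sigma$ is bounded in $L^2(0,T;L^2)$. In $\cO$ this follows from \eqref{ut} and the interior $H^2$ estimate for $L$, and in $\cC$ from Lemma \ref{lem-col}(iii). Consequently $\rho^\sigma_t$ is bounded in $L^2(0,T;L^\infty)$, and $(\rho^\sigma u^\sigma)_t=\rho^\sigma u^\sigma_t+\rho^\sigma_tu^\sigma$ is bounded in $L^2(0,T;L^2_{loc}(\overline\Omega))$.

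By the Arzel\`a-Ascoli and Aubin-Lions theorems, along a sequence $\sigma\to0$,
\begin{align*}
\rho^\sigma&\to\rho^\ep&&\text{locally uniformly in }[0,T]\times\overline\Omega,\\
u^\sigma&\rightharpoonup u^\ep&&\text{in }L^2(0,T;H^2_{loc}(\overline\Omega)),\\
\rho^\sigma u^\sigma&\to\rho^\ep u^\ep&&\text{in }C([0,T];L^2_{loc}(\overline\Omega)).
\end{align*}
We may therefore pass to the limit in \eqref{NS}, \eqref{IC} and \eqref{BC}. By lower semicontinuity, $(\rho^\ep,u^\ep)$ is a strong solution and satisfies \eqref{unif}.

{\bf Step 2. Convergence.} Lemma \ref{lem-conv} holds with $t_1=T$ along every sequence with $\sigma\le\ep\to0$. Its conclusions are therefore uniform in $\sigma\in(0,\ep]$. The same is true of $\|w\|_{L^2(0,T;L^\infty)}\to0$, which follows from \eqref{c1}, \eqref{sob} and
\[
\|w\|_{L^\infty}\le C\|w\|_{L^6}^{2/3}\|\nabla w\|_{L^\infty}^{1/3}+C\|w\|_{L^6}.
\]
Letting $\sigma\to0$ and using lower semicontinuity again, we obtain \eqref{conv} and the convergence of the derivatives. If $\Omega=\R^3$, then $\cO=\R^3$, and the last term in \eqref{c1} gives $\nabla u^\ep\to\nabla u^E$ in $L^2(0,T;L^\infty)$.
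\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math., 17 (1964) 35-92.

\bibitem{AK} M. S. Ayd\i n, I. Kukavica, Uniform bounds and the inviscid limit for the Navier-Stokes equations with Navier boundary conditions, preprint (2024).

\bibitem{CLL} G. Cai, J. Li, B. L\"u, Global classical solutions to the compressible Navier-Stokes equations with slip boundary conditions in 3D exterior domains, arXiv:2112.05586.

\bibitem{CCZ} G. Chen, G.-Q. Chen, S. Zhu, Vanishing viscosity limit of the three-dimensional barotropic compressible Navier-Stokes equations with degenerate viscosities and far-field vacuum, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 39 (2022) 121-170.

\bibitem{CP} G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow, Comm. Pure Appl. Math., 63 (2010) 1469-1504.

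\bibitem{CCK} Y. Cho, H. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl., 83 (2004) 243-275.

\bibitem{DZ} M. Ding, S. Zhu, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow with far field vacuum, J. Math. Pures Appl., 107 (2017) 288-314.

\bibitem{GLZ} Y. Geng, Y. Li, S. Zhu, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow with vacuum, Arch. Ration. Mech. Anal., 234 (2019) 727-775.

\bibitem{Ho} D. Hoff, Local solutions of a compressible flow problem with Navier boundary conditions in general three-dimensional domains, SIAM J. Math. Anal., 44 (2012) 633-650.

\bibitem{HXY} S. Hu, Z. Xin, Y. Yuan, Expanding solutions to the compressible Navier-Stokes equations with degenerate viscosities in spherical symmetry: global existence and inviscid limit, arXiv:2608.25394.

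\bibitem{HLW} F. Huang, M. Li, Y. Wang, Zero dissipation limit to rarefaction wave with vacuum for one-dimensional compressible Navier-Stokes equations, SIAM J. Math. Anal., 44 (2012) 1742-1759.

\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier-Stokes equations, Comm. Pure Appl. Math., 65 (2012) 549-585.

\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, Comm. Pure Appl. Math., 34 (1981) 481-524.

\bibitem{LLY} J. Li, B. L\"u, B. Yuan, Local well-posedness of strong solutions to the compressible Navier-Stokes equations with degenerate viscosities and far field vacuum in 3D exterior domains, arXiv:2602.04597.

\bibitem{LX} J. Li, Z. Xin, Entropy bounded solutions to the one-dimensional compressible Navier-Stokes equations with zero heat conduction and far field vacuum, Adv. Math., 361 (2020) 106923.

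\bibitem{LZ} H. Liu, H. Zhong, Well-posedness of the 3-D compressible Navier-Stokes equations with density-dependent viscosities in exterior domains with far-field vacuum, arXiv preprint, December 2025.

\bibitem{MUK} T. Makino, S. Ukai, S. Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, Japan J. Appl. Math., 3 (1986) 249-257.

\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity for the Navier-Stokes equation with Navier boundary condition, Arch. Ration. Mech. Anal., 203 (2012) 529-575.

\bibitem{MN} A. Matsumura, T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys., 89 (1983) 445-464.

\bibitem{Mu} M. Murata, On a maximal $L_p$-$L_q$ approach to the compressible viscous fluid flow with slip boundary condition, Nonlinear Anal., 106 (2014) 86-109.

\bibitem{Pa} M. Paddick, The strong inviscid limit of the isentropic compressible Navier-Stokes equations with Navier boundary conditions, Discrete Contin. Dyn. Syst., 36 (2016) 2673-2709.

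\bibitem{Sch} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, Comm. Math. Phys., 104 (1986) 49-75.

\bibitem{Su} F. Sueur, On the inviscid limit for the compressible Navier-Stokes system in an impermeable bounded domain, J. Math. Fluid Mech., 16 (2014) 163-178.

\bibitem{WXY} Y. Wang, Z. Xin, Y. Yong, Uniform regularity and vanishing viscosity limit for the compressible Navier-Stokes with general Navier-slip boundary conditions in three-dimensional domains, SIAM J. Math. Anal., 47 (2015) 4123-4191.

\bibitem{WW} Y.-G. Wang, M. Williams, The inviscid limit and stability of characteristic boundary layers for the compressible Navier-Stokes equations with Navier-friction boundary conditions, Ann. Inst. Fourier, 62 (2012) 2257-2314.

\bibitem{XZ} Z. Xin, S. Zhu, Well-posedness of the three-dimensional isentropic compressible Navier-Stokes equations with degenerate viscosities and far field vacuum, J. Math. Pures Appl., 152 (2021) 94-144.

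\bibitem{Za} W. M. Zaj\c{a}czkowski, On nonstationary motion of a compressible barotropic viscous fluid with boundary slip condition, J. Appl. Anal., 4 (1998) 167-204.

\end{thebibliography}
\end{document}
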